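\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Note}[Thm]{Note}
\newtheorem{Question}[Thm]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\LM}{\mathsf{LM}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\PSP}{\mathsf{PSP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\dw}{2^\omega}
\newcommand{\ww}{\omega^\omega}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
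\newcommand{\till}{{\upharpoonright}}
\newcommand{\cc}{{}^\frown}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\fld}{fld}
\DeclareMathOperator{\Sig}{Sig}

\title{Separating the Classical Regularity Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Solovay model, every set of reals is Lebesgue measurable and has the Baire property, the perfect set property and the Ramsey property. We show that over $\ZF+\DC$ none of these four statements implies another, and that all eight combinations of the first three are consistent. Our two main results go further. Measurability, the Baire property and the Ramsey property \emph{together} do not imply the perfect set property, or even the Continuum Hypothesis. Measurability, the Baire property and the perfect set property \emph{together} do not imply the Ramsey property, and are compatible with a mad family. Both results use one inaccessible cardinal, which is optimal. We also draw some conclusions about uniformization and the Raisonnier filter.
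\end{abstract}

\section{Introduction}

Let $\LM$, $\BP$, $\PSP$ and $\RP$ stand for the statements that every set of reals is Lebesgue measurable, has the Baire property, has the perfect set property, and has the Ramsey property, respectively. Solovay \cite{Solovay} produced a model of $\ZF+\DC$ in which the first three hold, and Mathias \cite{Mathias} proved that it satisfies the fourth. Do these statements hold together because some of them imply the others?

There are real connections between them. By a theorem of Shelah \cite{Shelah84}, for which Raisonnier \cite{Raisonnier} gave a combinatorial proof, $\LM$ implies that there is no uncountable well-orderable set of reals. This is the best-known consequence of $\PSP$. Dialiatsis and Khomskii \cite{DK} recently determined the exact reach of Raisonnier's construction: the filter it associates with a set $X\subseteq\dw$ is rapid if and only if $X$ is null-additive. Thus $\LM$ also excludes uncountable null-additive sets.

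In the other direction, the following separations are known.
\begin{enumerate}
\item Shelah \cite{Shelah84} built a model of $\BP$ in which $\LM$ and $\PSP$ fail, and in \cite{Shelah85} a model of $\LM+\neg\BP$. Friedman and Schrittesser \cite{FS} gave a projective version of the latter, and Laguzzi \cite{Laguzzi} applied the method to tree forcings.
\item Di Prisco and Todor\v{c}evi\'c \cite{DT} showed that $\PSP$ is compatible with a non-principal ultrafilter on $\omega$, and so with the failure of the other three statements.
\item Horowitz and Shelah \cite{HS} showed that $\LM$ is compatible with an infinite mad family and, answering a question of Enayat, with a set of reals of intermediate cardinality; see also \cite[Example 14.3.6]{LZ}. By He, Luo and Zhang \cite{HLZ}, who improved a theorem of Schrittesser and T\"ornquist \cite{ST}, such a mad family refutes $\RP$.
\end{enumerate}
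Each of these results secures \emph{one} of the four statements. In this paper we show how to secure two or three of them while destroying the rest.

\begin{Thm}\label{main}
If $\ZFC$ is consistent with an inaccessible cardinal, then $\ZF+\DC$ is consistent with each of the following:
\begin{enumerate}[(A)]
\item $\LM+\BP+\RP+\neg\PSP$, and there is $X\subseteq\dw$ with $\aleph_0<|X|<2^{\aleph_0}$;
\item $\LM+\BP+\PSP+\neg\RP$, and there is an infinite mad family;
\item $\BP+\PSP+\neg\LM+\neg\RP$;
\item $\RP+\PSP+\neg\LM+\neg\BP$;
\item $\LM+\PSP+\neg\BP+\neg\RP$.
\end{enumerate}
In (B)--(E) one may also replace $\PSP$ by its negation.
\end{Thm}

The hypothesis is necessary for (A)--(E), since each of $\LM$ and $\PSP$ makes $\omega_1$ inaccessible in $L$ \cite{Shelah84,Specker}. To our knowledge (A)--(D) are new. Part (E) is close to the earlier work, and is included because it has the same proof as (D).

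The main results are (A) and (B). The first says that the Shelah--Raisonnier theorem cannot be strengthened to $\PSP$, even with the help of category and Ramsey theory. The second says that the three properties in Solovay's theorem do not yield Mathias' theorem. In particular, $\RP$ cannot be derived from the Axiom of Determinacy through these three consequences alone. Altogether, we obtain twelve of the sixteen combinations of the four statements. The remaining four are not settled here.

All our models come from $\sigma$-closed forcing over the L\'evy collapse. The underlying idea is Shelah's amalgamation over a generic real \cite{Shelah85}, presented in a way close to the balanced forcing of Larson and Zapletal \cite{LZ}. Two other ideas are borrowed. Building generics in alternation comes from \cite[Claim 7]{HS}. Hiding a real in a pair of generics comes from the non-amalgamation arguments of Mostowski and Woodin (see \cite{Blockchains}).

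\bigskip
Section \ref{secDEF} fixes the setting, and Section \ref{secCRIT} reduces regularity to an amalgamation property. We prove (D) and (E) in Section \ref{secCOMPACT}, (B) and (C) in Section \ref{secTESTS}, and (A) in Section \ref{secSIGNALS}. These three sections can be read independently. Section \ref{secCONS} collects consequences, and Section \ref{secQUEST} lists open problems.

\section{Definitions and Basic Context}\label{secDEF}

We follow \cite{Jech} and \cite{BJ}. A \emph{real} is an element of $\dw$ or $\ww$, or a subset of a fixed countable set. Perfect sets are non-empty. A set $A\subseteq[\omega]^\omega$ is \emph{Ramsey} if some infinite $a$ is \emph{homogeneous} for it, meaning that $[a]^\omega$ is contained in $A$ or disjoint from $A$. As in \cite{DK}, $\cP$ is the set of strictly increasing $d\in\ww$ with $d(0)=0$, and $I^d_n=[d(n),d(n+1))$. We call the sets $I^d_n$ the \emph{$d$-intervals}. For a countable collection, ``almost all'' means all but finitely many.

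Fix $\kappa$ inaccessible in $L$, let $G$ be $\Coll(\omega,{<}\kappa)$-generic over $L$, and put $W=L[G]$. Unless stated otherwise we work in $W$, where $\kappa=\omega_1$.

\begin{Def}
A \emph{small model} is a model $L[a]$ where $a$ is a bounded subset of $\kappa$. For a small model $M$, a set is \emph{$M$-definable} if it is definable in $W$ from parameters in $M$.
\end{Def}

\begin{Thm}[Solovay \cite{Solovay}, Mathias \cite{Mathias}]\label{solovay}
Let $M$ be a small model.
\begin{enumerate}
\item $\kappa$ is inaccessible in $M$, and $W$ is a $\Coll(\omega,{<}\kappa)$-extension of $M$. So $M$ has countably many reals, and a poset of size ${<}\kappa$ in $M$ has countably many dense subsets in $M$. Its generic extensions are again small.
\item For each formula $\theta$ there is a formula $\theta^*$, independent of $M$, such that for $x\in M$ we have $W\models\theta(x)$ iff $M\models\theta^*(x,\kappa)$.
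\item If $D$ is a non-empty $M$-definable set of reals, then for all sufficiently large $\lambda<\kappa$ there is a $\Coll(\omega,\lambda)$-name $\dot x\in M$ such that $\dot x^g\in D$ for every $M$-generic $g$.
\item Every $M$-definable set of reals is measurable and has the Baire property. Every $M$-definable subset of $[\omega]^\omega$ has a homogeneous set inside any given infinite set.
\end{enumerate}
\end{Thm}

To see (3), note that a member of $D$ lies in a $\Coll(\omega,\lambda)$-extension of $M$ for all large $\lambda$. By (2) its membership in $D$ is forced by a condition, and $\Coll(\omega,\lambda)$ is isomorphic to its restriction below that condition.

We also use three standard facts \cite{BJ,Mathias}. Random forcing is $\ww$-bounding. Infinite subsets of a Mathias real over $M$ are Mathias over $M$. Finally, a Mathias extension $M[r]$ has the \emph{Laver property}: if $F\in M$ is a sequence of finite sets and $f\in M[r]\cap\prod_nF(n)$, then there is $S\in M$ with $f(n)\in S(n)$ and $|S(n)|\le2^n$ for all $n$.

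\section{An amalgamation criterion}\label{secCRIT}

\begin{Def}
A \emph{scheme} consists of a $\sigma$-closed preorder $\IP$, a coding of its conditions by reals, and an assignment of a set of reals $X_p$ to each $p\in\IP$ such that $q\le p$ implies $X_q\supseteq X_p$. All three must be definable in $W$ without parameters. For $H\subseteq\IP$ generic over $W$, let $X=\bigcup_{p\in H}X_p$. The \emph{model of the scheme} is
\[N=L(\IR,X)^{W[H]}.\]
\end{Def}

The models $W$, $W[H]$ and $N$ have the same reals. Every element of $N$ is definable in $N$ from $X$, a real and an ordinal, so $N\models\ZF+\DC$ by the usual argument. In our examples the coding will be the obvious one.

\begin{Def}
Let $M$ be small and let $p\in\IP$ be $M$-definable.
\begin{enumerate}
\item $p$ \emph{amalgamates over $M$} if for any non-empty $M$-definable sets $D_0,D_1$ of conditions below $p$, some $q_0\in D_0$ is compatible with some $q_1\in D_1$.
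\item $p$ \emph{amalgamates perfectly over $M$} if the following holds for any non-empty $M$-definable sets $D_0,D_1$ of pairs $(q,x)$ with $q\le p$ and $x\in\dw\setminus M$. There are $(q_t,x_t)\in D_{t(0)}$, for $t\in\dw$, such that $t\mapsto x_t$ is continuous and injective and the $q_t$ have a common lower bound.
\end{enumerate}
\end{Def}

The second property implies the first, by passing from $D_i$ to $D_i\times(\dw\setminus M)$.

\begin{Thm}\label{criterion}
Suppose that to each $p_0\in\IP$ and each real $z$ we can assign a small model $M\ni z$ and an $M$-definable $p\le p_0$.
\begin{enumerate}
\item If $p$ always amalgamates over $M[r]$ for every random real $r$ over $M$, then $N\models\LM$. The same holds for Cohen reals and $\BP$, and for Mathias reals and $\RP$.
\item If $p$ always amalgamates perfectly over $M$, then $N\models\PSP$.
\end{enumerate}
\end{Thm}

\begin{proof}
Fix a formula, a real $z$ and an ordinal. Let $\dot A$ name the set of reals which they define in $N$ with the parameter $X$, and let $A$ be its value. The relation $q\Vdash r\in\dot A$ is definable in $W$ from $z$ and the ordinal.

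(1) By density, $H$ contains some $p$ as in the hypothesis, with its model $M\ni z$. Let $r$ be a generic real of the relevant kind over $M$. The sets
\[\{q\le p\mid q\Vdash r\in\dot A\}\quad\text{and}\quad\{q\le p\mid q\Vdash r\notin\dot A\}\]
are $M[r]$-definable, so by amalgamation one of them is empty. Hence $A$ agrees on all such $r$ with the $M$-definable set $A'=\{r\mid p\Vdash r\in\dot A\}$. The random reals over $M$ are co-null, the Cohen reals are comeagre, and the Mathias reals include a set of the form $[a]^\omega$. Now apply Theorem \ref{solovay}(4) to $A'$. The witnesses to the regularity of $A$ are coded by reals, so they lie in $N$.

(2) We may assume that $\dot A$ names a subset of $\dw$. Given $p_0$, take $p$ and $M$. If $p\Vdash\dot A\subseteq M$, then $p$ forces $\dot A$ to be countable. Otherwise, apply perfect amalgamation to
\[D_0=D_1=\{(q,x)\mid q\le p,\ x\notin M,\ q\Vdash x\in\dot A\}.\]
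The common lower bound forces the perfect set $\{x_t\mid t\in\dw\}$ into $\dot A$. So densely many conditions force that $\dot A$ has the perfect set property.
\end{proof}

\begin{Note}\label{names}
Proofs of perfect amalgamation over a small model $M$ will begin as follows. We apply Theorem \ref{solovay}(3) to the set of reals which code a pair $(q,x)\in D_i$ together with countably many witnesses for $q\le p$. Taking the disjoint sum of the two collapses, we get a complete Boolean algebra $\IB\in M$ of size ${<}\kappa$, complementary non-zero $u_0,u_1\in\IB$, and names for $x$, for a code of $q$, and for the witnesses. Every $M$-generic filter containing $u_i$ evaluates them to a member of $D_i$ with its witnesses.
\end{Note}

\section{Forcing with compact sets}\label{secCOMPACT}

We start with a situation in which mutually generic filters are enough. Let $\cT$ be one of the following two classes, both containing the empty tree:
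\begin{itemize}
\item $\cT_{\rm fin}$, the finitely branching subtrees of $\omega^{<\omega}$;
\item $\cT_{\rm pol}$, the trees $T\subseteq2^{<\omega}$ which have \emph{degree $\le k$} for some $k$, meaning that $|T\cap2^n|\le(n+1)^k$ for all $n$.
\end{itemize}
A set is \emph{slim} if it is a countable union of sets $[T]$ with $T\in\cT$.

\begin{Def}
A condition of $\IP(\cT)$ is a pair $p=(B_p,X_p)$ of slim sets with $X_p\subseteq B_p$. We put $q\le p$ if $B_p\subseteq B_q$, $X_q\cap B_p=X_p$, and $X_q\setminus X_p$ is slim.
\end{Def}

Decreasing sequences have their unions as lower bounds, so this is a scheme. Given $p_0$ and $z$, let $M$ be a small model containing $z$ and a code for $p_0$. Define $p\le p_0$ by
\[B_p=\bigcup\{[T]\mid T\in\cT\cap M\},\qquad X_p=X_{p_0}.\]

\begin{Lem}\label{compactamalg}
Let $M'\supseteq M$ be small, and suppose that every tree in $\cT\cap M'$ is contained in a tree in $\cT\cap M$. Then $p$ amalgamates perfectly over $M'$.
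\end{Lem}

\begin{proof}
Use Note \ref{names} over $M'$. The witnesses are trees $S_k,T_k\in\cT$ with $X_q\setminus X_p=\bigcup_k[S_k]$ and $B_q=\bigcup_k[T_k]$. In the case of $\cT_{\rm pol}$, we insert empty trees so that $S_k$ and $T_k$ have degree $\le k$. Note that $[S_k]\cap B_p=\varnothing$.

We claim that for mutually generic $g,g'$ over $M'$,
\begin{equation}\label{disjoint}
[\dot S_k^g]\cap[\dot T_l^{g'}]=\varnothing\quad\text{for all }k,l.
\end{equation}
Otherwise some pair $(u,u')$ forces the two trees to meet on every level. In $M'$, take a decreasing sequence below $u'$ deciding all the levels of $\dot T_l$. The decided levels form a tree $T\in\cT\cap M'$, and $u$ forces that $\dot S_k$ meets $T$ on every level. Since $[T]\subseteq B_p$, K\"onig's Lemma gives a contradiction.

Now choose non-zero $v_\sigma\in\IB$ for non-empty $\sigma\in2^{<\omega}$, decreasing along branches and with $v_{\langle i\rangle}\le u_i$, such that for $\sigma\in2^n$:
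\begin{itemize}
\item $v_\sigma$ decides $\dot x\till n$ and the levels below $2^{n+1}$ of $\dot S_k$ and $\dot T_k$ for $k\le n$, and
\item for $\tau\in2^n\setminus\{\sigma\}$, the pair $(v_\sigma,v_\tau)$ lies in the first $n$ dense open subsets of the product forcing which belong to $M'$.
\end{itemize}
The branches give pairwise mutually generic filters $g_t$, and hence objects $q_t,x_t,S^t_k,T^t_k$. The map $t\mapsto x_t$ is continuous, and it is injective by mutual genericity.

For clopen $U\subseteq\dw$ let $S^U_k=\bigcup_{t\in U}S^t_k$. If $n>k$ and $2^n\le j<2^{n+1}$, then level $j$ of $S^t_k$ takes at most $2^n\le j$ values as $t$ varies. Hence $S^U_k\in\cT$, and compactness gives $[S^U_k]=\bigcup_{t\in U}[S^t_k]$. The same applies to the trees $T^t_k$. Therefore $q^*=(\bigcup_tB_{q_t},\bigcup_tX_{q_t})$ is a condition. By \eqref{disjoint}, $X_{q^*}\cap B_{q_t}=X_{q_t}$, and $X_{q^*}\setminus X_{q_t}$ is the union of the countably many sets $[S^U_k]$ with $t\notin U$. So $q^*\le q_t$ for all $t$.
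\end{proof}

\begin{Thm}\label{thmDE}
The model of $\IP(\cT_{\rm pol})$ satisfies $\RP+\PSP+\neg\LM+\neg\BP$. The model of $\IP(\cT_{\rm fin})$ satisfies $\LM+\PSP+\neg\BP+\neg\RP$. If only conditions with countable $X_p$ are allowed, the same holds with $\neg\PSP$ in place of $\PSP$.
\end{Thm}

\begin{proof}
Lemma \ref{compactamalg} applies to $M'=M$. For $\cT_{\rm fin}$ it applies to random extensions of $M$, which are $\ww$-bounding. For $\cT_{\rm pol}$ it applies to Mathias extensions. Indeed, let $T$ have degree $\le k$ in such an extension. The Laver property gives, in $M$, at most $2^n$ candidates for the part of $T$ below level $2^{n+1}$, and we may assume that they have degree $\le k$. Use these candidates to restrict the levels in $[2^n,2^{n+1})$, for each $n$. The result is a tree in $M$ of degree $\le k+1$ which contains $T$. The positive statements now follow from Theorem \ref{criterion}.

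Let $C$ be a Borel set not contained in a slim set. Any condition $q$ can be extended by adding two points of $C\setminus B_q$ to $B_q$ and exactly one of them to $X_q$. So both $X$ and its complement meet $C$. For $\cT_{\rm pol}$, slim sets are null and meagre in $\dw$, so $X$ is not measurable and lacks the Baire property. For $\cT_{\rm fin}$, slim sets are meagre in $\ww$ and never contain the enumerations of all members of a set $[a]^\omega$. So $\BP$ and $\RP$ fail.

Finally, consider the scheme with countable $X_p$. Amalgamation still holds: in the lemma take $t(0)=0$ and $t'(0)=1$, and use the lower bound $(B_{q^*},X_{q_t}\cup X_{q_{t'}})$. The preceding paragraph is unchanged, and shows that $X$ is uncountable. Given a perfect set $P$ and a condition $q$, adding a point of $P\setminus X_q$ to $B_q$ forces $P\not\subseteq X$.
\end{proof}

\section{Solovay's three properties without the Ramsey property}\label{secTESTS}

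The covering hypothesis of Lemma \ref{compactamalg} fails for Cohen extensions, so a different idea is needed for $\BP$. We will require new sets to have long gaps, occurring at a rate known in advance. Enough of this survives a Cohen extension to let us build many generic filters in turns, each one acting while the others wait.

We treat two cases together. In the \emph{flat case} let $E_n=\{0\}$, and in the \emph{wide case} let $E_n=\{0,\dots,2^n-1\}$. Put $E=\{(n,i)\mid i\in E_n\}$. The \emph{level} of $e=(n,i)$ is $|e|=n$. We identify $n$ with $(n,0)$, so that $\omega\subseteq E$. For $c\subseteq E$ and $J\subseteq\omega$, let $c\till J=\{e\in c\mid |e|\in J\}$.

A set $c\subseteq E$ is \emph{$k$-narrow} if it has at most $(n+1)^k$ elements of level $n$, for each $n$. It is \emph{narrow} if it is $k$-narrow for some $k$. The narrow sets form an ideal containing the finite sets and all members of $Z=[\omega]^\omega\cup\prod_nE_n$. In the flat case every set is narrow.

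\begin{Def}
A \emph{test} is a set $\Gamma$ of pairs $(e,e')\in E^2$ with $|e|<|e'|$, such that each element of $E$ occurs in only finitely many pairs and the set $\fld(\Gamma)$ of elements that occur is narrow. A set $c\subseteq E$ \emph{passes} $\Gamma$ if $\Gamma\cap(c\times c)$ is finite. A number $n$ \emph{anchors} the pair $(e,e')$ if $|e|\le n\le|e'|$. A set $b\subseteq\omega$ \emph{anchors} $\Gamma$ if every pair in $\Gamma$ is anchored by a member of $b$.
\end{Def}

\begin{Def}
A condition of $\IP(E)$ is a triple $p=(\cA_p,Y_p,\cG_p)$ where
\begin{itemize}
\item $\cA_p\subseteq[\omega]^\omega$ is an infinite analytic almost disjoint family,
\item $Y_p\subseteq Z$ is analytic, and no two distinct members of $Y_p$ have finite symmetric difference,
\item $\cG_p$ is a countably generated ideal of tests, i.e., the family of all subsets of the terms of an increasing sequence of tests.
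\end{itemize}
A set is \emph{$p$-free} if it is narrow and passes every test in $\cG_p$. Let $\cI_p$ be the ideal of finite unions of $p$-free sets. We put $q\le p$ if
\begin{enumerate}[(O1)]
\item $\cA_p\subseteq\cA_q$, $Y_p\subseteq Y_q$ and $\cG_p\subseteq\cG_q$;
\item there are countably many sets in $\cI_p$ such that each member of $(\cA_q\setminus\cA_p)\cup(Y_q\setminus Y_p)$ is contained in one of them;
\item for each $\Gamma\in\cG_q$ there is $\Delta\in\cG_p$ such that $\Gamma\setminus\Delta$ is anchored by a subset of $\omega$ in $\cI_p$.
\end{enumerate}
Let $X_p$ be the disjoint union of $\cA_p$ and $Y_p$.
\end{Def}

By (O1), $q\le p$ implies $\cI_q\subseteq\cI_p$, and transitivity follows. Decreasing sequences have their unions as lower bounds, so this is a scheme.

For any condition $q$, every infinite $a\subseteq\omega$ has an infinite $q$-free subset. To see this, take $f\in\ww$ such that in each test of $\cG_q$ almost all pairs satisfy $|e'|\le f(|e|)$. Then thin out $a$ so that $n'>f(n)$ whenever $n<n'$ remain.

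Given $p_0$ and $z$, fix an infinite $p_0$-free $b\subseteq\omega$ and a small model $M$ containing $z$, $b$ and a code for $p_0$. Define $p$ by keeping the first two coordinates of $p_0$, and letting $\cG_p$ be generated by $\cG_{p_0}$ and \emph{all tests in $M$ anchored by $b$}. Then $p\le p_0$, and $p$ is $M$-definable. We keep $p$ and $M$ fixed. We also fix an increasing sequence $\langle\Delta_k\mid k<\omega\rangle$ generating $\cG_p$, with each $\Delta_k\in M$. Starting with empty tests and repeating terms, we arrange that $\fld(\Delta_k)$ is $k$-narrow.

The effect of the new tests resembles Shelah's characterization of the meagre-additive sets \cite{Shelah95}.

\begin{Lem}\label{sparse}
Let $c\in\cI_p$, let $S\in M$ be narrow, and let $d\in\cP\cap M$. There is $d'\in\cP\cap M$ such that almost every $d'$-interval contains a $d$-interval $I$ with $(c\cap S)\till I=\varnothing$.
\end{Lem}

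\begin{proof}
First let $c$ be $p$-free. Let $K$ be the set of $k\ge1$ such that $I^d_k$ meets $b$. Then
\[\bigcup_{k\in K}(S\till I^d_{k-1})\times(S\till I^d_{k+1})\]
is a test in $M$ anchored by $b$. As $c$ passes it, for almost all $k\in K$ one of $I^d_{k-1}$ and $I^d_{k+1}$ is an interval $I$ as required. Choose $d'\in\cP\cap M$ so that each $d'$-interval contains $I^d_{k-1}\cup I^d_{k+1}$ for some $k\in K$.

If $c$ is a finite union of $p$-free sets, apply this to the pieces one after another, each time starting with the partition just obtained.
\end{proof}

\begin{Def}
A small model $M'\supseteq M$ is \emph{mild} if for all $c\in\cI_p$, all narrow $S\in M'$ and all $d\in\cP\cap M'$ there is a $d$-interval $I$ with $(c\cap S)\till I=\varnothing$.
\end{Def}

It is important here that $c$ is an arbitrary member of $\cI_p$ in $W$. In the next lemma, the generic real need not be generic over $M[c]$.

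\begin{Lem}\label{mild}
$M$ and all its Cohen extensions are mild. In the flat case, all random extensions of $M$ are mild.
\end{Lem}

\begin{proof}
For $M$ this follows from Lemma \ref{sparse}. If $d$ lies in a random extension, then some partition in $M$ has a $d$-interval inside each of its intervals. In the flat case, apply Lemma \ref{sparse} to this partition and $S=E$.

Now let $c\in\cI_p$, and let $\dot S,\dot d\in M$ be Cohen names for a $k$-narrow set and a member of $\cP$. In $M$, choose below the $i$-th Cohen condition a decreasing sequence which decides $\dot S$ and $\dot d$ completely, with values $S_i$ and $d_i$. The set $S=\bigcup_iS_i\till[i,\omega)$ is $(k+1)$-narrow. Choose $d\in\cP\cap M$ such that, for each $i$, almost every $d$-interval contains a $d_i$-interval. Let $d'\in M$ be given by Lemma \ref{sparse} for $c$, $S$ and $d$.

Consider the following statement about $n$:
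\[\dot S\till I^{d'}_n\subseteq S,\text{ and every $d$-interval inside $I^{d'}_n$ contains a $\dot d$-interval.}\]
For each $i$ and all large $n$, it is forced by some term of the $i$-th sequence. By density, it holds for infinitely many $n$ in any Cohen extension of $M$. For a large such $n$, the $d$-interval in $I^{d'}_n$ provided by Lemma \ref{sparse} contains the required interval.
\end{proof}

We next make precise what it means for a generic filter to be able to wait. Let $M'$ be mild, and let $\IB\in M'$ be a complete Boolean algebra of size ${<}\kappa$. Let $\dot c\in M'$ be a name all of whose $M'$-generic evaluations lie in $\cI_p$.

\begin{Def}
An element $u\in\IB$ is \emph{$(n,l,k)$-ready for $\dot c$} if
\[u\wedge\bv{\dot c\cap(\zeta\cup[n,n'))=\varnothing}\neq0\]
for every $n'$ and every finite $k$-narrow $\zeta\subseteq E\till[l,\omega)$. Here $[n,n')$ is viewed as a subset of $\omega\subseteq E$.
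\end{Def}

\begin{Lem}\label{ready}
\leavevmode
\begin{enumerate}
\item For $u\ne0$ and any $k$, $u$ is $(n,n,k)$-ready for all sufficiently large $n$.
\item If $u=v_1\vee\dots\vee v_K$ is $(n,l,k+1)$-ready and $l'\ge\max(l,K)$, then some $v_j$ is $(n,l',k)$-ready.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Being $(n,n,k)$-ready persists as $n$ grows. Suppose it never holds. Then above every level there is a finite $(k+1)$-narrow set which $u$ forces $\dot c$ to meet. In $M'$, choose such sets over the consecutive intervals of some $d\in\cP$, and let $S$ be their union. Evaluating $\dot c$ by a generic filter containing $u$ contradicts mildness.

(2) Otherwise, take witnesses $\zeta_j,n'_j$ to the failure for each $j$. Since $l'\ge K$, the set $\bigcup_j\zeta_j$ is $(k+1)$-narrow. Together with $\max_jn'_j$ it contradicts the readiness of $u$.
\end{proof}

\begin{Thm}\label{turns}
If $M'$ is mild, then $p$ amalgamates perfectly over $M'$.
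\end{Thm}

\begin{proof}
For $q\le p$ we can choose $p$-free sets $w_k$ and an increasing sequence of tests $\Gamma_k$ with the following properties, where $c_k=w_0\cup\dots\cup w_k$ and $F_k=c_k\cup\fld(\Gamma_k)$:
\begin{itemize}
\item each member of $(\cA_q\setminus\cA_p)\cup(Y_q\setminus Y_p)$ is contained in some $c_k$;
\item $\cG_q$ is generated by $\cG_p$ and the $\Gamma_k$, and $c_k\cap\omega$ anchors $\Gamma_k$;
\item $F_k$ is $k$-narrow.
\end{itemize}
The first two come from (O2) and (O3), and the third is arranged by inserting empty sets and repeating tests. Use Note \ref{names} over $M'$ with these witnesses. By the \emph{$m$-data below $n$} we mean the list, for $k\le m$, of $w_k\till[0,n)$, $F_k\till[0,n)$ and $\{(e,e')\in\Gamma_k\mid|e'|<n\}$. This list has only finitely many possible values.

\medskip\noindent\textbf{The construction.}
Enumerate the non-empty binary strings as $\sigma_0,\sigma_1,\dots$, first by length and then lexicographically, and put $m_i=|\sigma_i|$. We construct numbers $4=l_0<n_0<l_1<n_1<\cdots$ and write
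\[J_i=[l_i,n_i),\qquad T_i=[l_i,l_{i+1}).\]
The interval $J_i$ is the turn of $\sigma_i$. At step $i$ we define $n_i$, $l_{i+1}$, an $m_i$-narrow set $s_i\subseteq E\till J_i$, and $v_i\in\IB$ which is $(n_i,l_{i+1},m_i+3)$-ready for $\dot c_{m_i}$. The element $v_i$ may be strengthened once, at step $i+1$, after which it is still $(n_i,l_{i+1},m_i+2)$-ready. Step $i$ has four parts. Write $m=m_i$.
\begin{enumerate}[(a)]
\item If $m=1$, let $v=u_{\sigma_i(0)}$. Otherwise let $\sigma_h=\sigma_i\till(m-1)$. The finite set
\[\zeta=\bigl(\fld(\Delta_m)\till[l_{h+1},l_i)\bigr)\cup\bigcup_{h<j<i}s_j\]
is $(m+1)$-narrow, and $m+1=m_h+2$. So
\[v=v_h\wedge\bv{\dot c_{m-1}\cap(\zeta\cup[n_h,l_i))=\varnothing}\]
is non-zero.

\item Strengthen $v$ into the $m$-th dense open subset of $\IB\setminus\{0\}$ in $M'$. Also make it decide $\dot x\till m$, the $m$-data below $l_i$, and, for $j,k\le m$, the finite sets
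\[\{(e,e')\in\dot\Gamma_k\mid|e|<l_i\}\quad\text{and}\quad\Delta_k\cap(\dot w_j\times\dot w_j).\]

\item This part is carried out only if $\sigma_i$ ends in $1$, so that $\sigma_{i-1}$ is its sibling. Since $\dot x$ names a new real, there are incompatible strings $\tau,\tau'$ each of which is forced to be an initial segment of $\dot x$ by some extension of $v$. By Lemma \ref{ready}(2), one of $v_{i-1}\wedge\bv{\tau\not\subseteq\dot x}$ and $v_{i-1}\wedge\bv{\tau'\not\subseteq\dot x}$ is $(n_{i-1},l_i,m+2)$-ready for $\dot c_m$. Say it is the first. Replace $v_{i-1}$ by it, and replace $v$ by $v\wedge\bv{\tau\subseteq\dot x}$.

\item By (b) and Lemma \ref{ready}(1), choose $n_i>l_i$ such that $v$ is $(n_i,n_i,m+4)$-ready for $\dot c_m$ and forces that no pair in $\Delta_m\cup\dot\Gamma_m$ has both $|e|<l_i$ and $|e'|\ge n_i$. By Lemma \ref{ready}(2), choose $l_{i+1}>\max(n_i,2^{m+2})$ and $v_i\le v$ which decides the $m$-data below $n_i$ and is $(n_i,l_{i+1},m+3)$-ready for $\dot c_m$. Let $s_i$ be the decided value of $\dot F_m\till J_i$.
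\end{enumerate}

For $t\in\dw$, call $i$ a \emph{$t$-step} if $\sigma_i\subseteq t$, and let $J^t$ be the union of the $J_i$ over the $t$-steps. The corresponding $v_i$ generate an $M'$-generic filter. It yields $(q_t,x_t)\in D_{t(0)}$ and witnesses $w^t_k,c^t_k,\Gamma^t_k,F^t_k$. By (b) and (c), the map $t\mapsto x_t$ is continuous and injective. The code of $q_t$ also depends continuously on $t$, since each dense set is met at a fixed length.

If $m_i\ge k+2$, the following hold for every $t$. They come from (a) at the first $t$-step after $i$, and from (d) at step $i$.
\begin{enumerate}[(P1)]
\item If $i$ is not a $t$-step, then $c^t_k\till T_i$ is disjoint from $\omega\cup\fld(\Delta_k)\cup s_i$.
\item If $i$ is a $t$-step, then $F^t_k\till J_i\subseteq s_i$ and $c^t_k\cap[n_i,l_{i+1})=\varnothing$. Moreover, every pair of $\Gamma^t_k$ anchored by a point of $J_i$ has an entry whose level is in $J_i$.
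\end{enumerate}
Let $r_k=l_i$ for the first $i$ with $m_i=k+2$. It follows that
\begin{equation}\label{inturn}
c^t_k\cap\omega\subseteq J^t\cup[0,r_k).
\end{equation}
Let $w^*_k$, $c^*_k$, $\Gamma^*_k$ and $F^*_k$ denote the unions of the respective sets over all $t\in\dw$.

\medskip\noindent\textbf{Claim 1.} \emph{Each $\Gamma^*_k$ is a test. The sets $c^*_k$ and $\{n_i\mid i<\omega\}$ belong to $\cI_p$.}

\smallskip
If $m_i\ge k$, then by (b) the sets $F^t_k\till T_i$ and $w^t_k\till T_i$ depend only on $t\till(m_i+1)$. Every level in $T_i$ is at least $2^{m_i+1}$, so $F^*_k$ is narrow. Also by (b), the pairs of $\Gamma^t_k$ with $|e|$ below a given bound depend only on a fixed finite part of $t$. Hence $\Gamma^*_k$ is a test.

Fix $j$. For $\varepsilon,\delta\in\{0,1\}$ put
\[w^{\varepsilon,\delta}=\bigcup\{w^t_j\till T_i\mid i\equiv\varepsilon\ (\mathrm{mod}\ 2),\ \sigma_i\cc\delta\subseteq t\}.\]
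By (P1), the part of $w^*_j$ outside these four sets has finite intersection with each $\fld(\Delta_k)$, so it is $p$-free. Now suppose $(e,e')\in\Delta_k$ has both entries in $w^{\varepsilon,\delta}$, and $|e|\in T_i$ where $m_i\ge j,k$. By (d) at step $i+1$ we have $|e'|<n_{i+1}$, so parity gives $|e'|\in T_i$. Therefore $e$ and $e'$ lie in $w^t_j$ for a single $t$. But $\bigcup_t(\Delta_k\cap(w^t_j\times w^t_j))$ is finite by (b). So $w^{\varepsilon,\delta}$ is $p$-free, and $w^*_j\in\cI_p$. The same use of (d) shows that $\{n_i\mid i\equiv\varepsilon\ (\mathrm{mod}\ 2)\}$ is $p$-free. This proves the claim.

\medskip\noindent\textbf{Claim 2.} \emph{If $c\in\cI_p$ is disjoint from $s_i$ for almost all $t$-steps $i$, then $c\in\cI_{q_t}$.}

\smallskip
A number anchors only finitely many pairs of a given test. So by \eqref{inturn}, almost every pair of $\Gamma^t_k$ is anchored in $J_i$ for some $t$-step $i$ with $m_i\ge k+2$ and $c\cap s_i=\varnothing$. By (P2), one entry of such a pair lies in $s_i$, and hence outside $c$. Thus $c$ passes every $\Gamma^t_k$, and its $p$-free pieces are $q_t$-free. This proves the claim.

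\medskip\noindent\textbf{The lower bound.}
Let $\cA^*=\bigcup_t\cA_{q_t}$ and $Y^*=\bigcup_tY_{q_t}$. These sets are analytic. Let $\cG^*$ be generated by $\cG_p$ and the $\Gamma^*_k$, and put $q^*=(\cA^*,Y^*,\cG^*)$.

If $t\ne t'$ then $J^t\cap J^{t'}$ is finite, so $\cA^*$ is almost disjoint by \eqref{inturn}. Next let $y\in Y_{q_t}\setminus Y_p$. Then $y\till J^t$ is infinite: this is clear if $y\in\prod_nE_n$, and follows from \eqref{inturn} if $y\subseteq\omega$. By (P2), $y$ meets $s_i$ for infinitely many $t$-steps $i$. By (P1), $y\setminus c^{t'}_k$ is therefore infinite for all $k$ and all $t'\ne t$. So $y$ has infinite symmetric difference with every member of $Y_{q_{t'}}\setminus Y_p$. Thus $q^*$ is a condition.

It remains to check (O2) and (O3) for $q^*\le q_t$. For clopen $U\not\ni t$, the set $\bigcup_{t'\in U}c^{t'}_k$ belongs to $\cI_{q_t}$ by (P1) and the two claims. These countably many sets witness (O2). For (O3), let
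\[b_k=[0,r_k)\cup\Bigl(\bigl(\{n_i\mid i<\omega\}\cup(c^*_k\cap\omega)\bigr)\setminus J^t\Bigr).\]
The claims give $b_k\in\cI_{q_t}$, so it suffices to show that $b_k$ anchors $\Gamma^*_k\setminus\Gamma^t_k$. Let $(e,e')\in\Gamma^{t'}_k\setminus\Gamma^t_k$, and let $n\in c^{t'}_k\cap\omega$ anchor it. Suppose $n\notin b_k$. Then $n\in J_i$ for a $t$-step $i$ with $m_i\ge k+2$, and by (P1) this $i$ is also a $t'$-step. Since $v_i$ decides the $m_i$-data below $n_i$, we must have $|e'|\ge n_i$. So $n_i\in b_k$ anchors the pair.
\end{proof}

\begin{Thm}\label{thmBC}
The model of $\IP(E)$ satisfies $\BP+\PSP+\neg\RP$ and contains an infinite mad family. It satisfies $\LM$ in the flat case and $\neg\LM$ in the wide case. If only conditions with countable $\cA_p$ and $Y_p$ are allowed, the same holds with $\neg\PSP$ in place of $\PSP$.
\end{Thm}

\begin{proof}
The regularity statements follow from Lemma \ref{mild} and Theorems \ref{turns} and \ref{criterion}. Let $\cA=\bigcup_{q\in H}\cA_q$ and $Y=\bigcup_{q\in H}Y_q$.

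Given a condition $q$ and an infinite $a\subseteq\omega$, take an infinite $q$-free $a'\subseteq a$. If $a$ is almost disjoint from every member of $\cA_q$, we can add $a'$ to $\cA_q$. So $\cA$ is mad.

Recall that an analytic set containing no two distinct eventually equal points is meagre in the power set of $a'$, and that such a subset of $\prod_nE_n$ is null in the wide case. We apply this to the sets $\{y\mid y\mathbin\triangle F\in Y_q\}$ for finite $F\subseteq E$. It follows that some infinite $y\subseteq a'$ has infinite symmetric difference with every member of $Y_q$, and this $y$ can be added to $Y_q$. So $Y$ meets every $[a]^\omega$. It clearly contains no $[a]^\omega$, so $Y\cap[\omega]^\omega$ is not Ramsey.

In the wide case, the Borel--Cantelli Lemma shows that measure-one many $y\in\prod_nE_n$ have finite intersection with a given narrow set. So measure-one many are $q$-free, and by the preceding remark measure-one many can be added to $Y_q$. Hence $Y$ meets every Borel subset of $\prod_nE_n$ of positive measure. It contains no such set, so $\LM$ fails.

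In the scheme with countable $\cA_p$ and $Y_p$, amalgamation is witnessed by $(\cA_{q_t}\cup\cA_{q_{t'}},Y_{q_t}\cup Y_{q_{t'}},\cG^*)$, where $t(0)=0$ and $t'(0)=1$. The density arguments are unchanged, and in particular $Y$ is uncountable. Given $p_0$ and a perfect set $P$, choose $z\in P\setminus Y_{p_0}$ and form $p$ and $M$. Since $M$ is mild, no infinite $c\in M$ belongs to $\cI_p$: take $S=c$, and a partition such that $c\till I\ne\varnothing$ for each of its intervals $I$. By (O2), $p$ forces $z\notin Y$. So $Y$ has no perfect subset.
\end{proof}

\section{Regularity without the perfect set property}\label{secSIGNALS}

To obtain $\LM$, $\BP$ and $\RP$ at once, we use a mechanism which depends only on the \emph{size} of the forcing adding the generic real. Each new member of $X$, combined with the old condition, will compute a real collapsing a cardinal too large for that forcing to collapse. The difficulty is to maintain this when two conditions are amalgamated. We solve it using generics for highly closed forcings, which remain generic over all extensions by smaller posets. Two such generics can be chosen so that their difference transmits any real we like.

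For $\xi<\kappa$ let $\mu_\xi=\aleph^L_{\omega\cdot(\xi+1)+1}$. Let $\IC_{[\alpha,\beta)}$ be the full support product, computed in $L$, of the posets $2^{<\mu_\xi}$ for $\alpha\le\xi<\beta$. We identify a generic filter with a sequence $\langle s_\xi\mid\alpha\le\xi<\beta\rangle$, where $s_\xi\subseteq\mu_\xi$. An $L$-generic sequence of this kind is called \emph{generic on $[\alpha,\beta)$}. In $L$, the poset $\IC_{[\alpha,\beta)}$ is ${<}\mu_\alpha$-closed, and $|\IC_{[0,\alpha)}|\le\aleph_{\omega\cdot\alpha+2}<\mu_\alpha$.

A small model is \emph{$\alpha$-low} if it is a generic extension of $L$ by a poset of size ${<}\mu_\alpha$ in $L$. In such a model $\mu_\alpha$ is uncountable. We use Easton's Lemma (see \cite[Chapter 15]{Jech}) in the following form: \emph{if $M$ is $\alpha$-low, then every sequence generic on $[\alpha,\beta)$ is generic over $M$ and adds no reals to $M$}. In particular, the concatenation of sequences generic on $[0,\alpha)$ and on $[\alpha,\beta)$ is generic on $[0,\beta)$.

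\begin{Def}
Fix a recursive enumeration $\langle\tau_k\mid k<\omega\rangle$ of $2^{<\omega}$. If $\eta=\delta+k$, where $\delta$ is zero or a limit ordinal and $k<\omega$, put $\tau_\eta=\tau_k$. For $s,s'\subseteq\mu_\xi$, the set of \emph{signals} between $s$ and $s'$ is
\[\Sig(s,s')=\bigl\{h\in\dw\bigm|\text{for all $n$, }\{\eta\in s\mathbin\triangle s'\mid h\till n\subseteq\tau_\eta\}\text{ is unbounded in }\mu_\xi\bigr\}.\]
\end{Def}

The index $\xi$ will be clear from the context. The operation is symmetric, and its value is empty when $s\mathbin\triangle s'$ is bounded. Since $s\mathbin\triangle s''\subseteq(s\mathbin\triangle s')\cup(s'\mathbin\triangle s'')$, we have
\begin{equation}\label{triangle}
\Sig(s,s'')\subseteq\Sig(s,s')\cup\Sig(s',s'').
\end{equation}
Exchanging $s'$ and $s''$ gives
\begin{equation}\label{cancel}
\Sig(s,s')\setminus\Sig(s',s'')\subseteq\Sig(s,s'').
\end{equation}
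Also, $\Sig(s,s')$ is the set of branches of a binary tree in $L[s,s']$. If it is finite, then these branches are isolated, so they all lie in $L[s,s']$.

\begin{Def}
A \emph{node} is a real $x\in\dw$ whose even part codes a structure on $\omega$ isomorphic to $(\mu_\xi,\in,s)$, for some $\xi<\kappa$ and $s\subseteq\mu_\xi$. We write $\ell(x)=\xi$ and $s_x=s$, and call $\xi$ the \emph{level} of $x$. The odd part of $x$ is arbitrary, and is denoted by $\pi(x)$.
\end{Def}

An $\alpha$-low model contains no node of level $\ge\alpha$.

\begin{Def}
A condition of $\IP_{\rm sig}$ is a triple $p=(\alpha_p,s^p,X_p)$ such that $\alpha_p<\kappa$, the sequence $s^p$ is generic on $[0,\alpha_p)$, and $X_p$ is a countable set of nodes of level ${<}\alpha_p$. We require that for each $x\in X_p$,
\[\Sig(s_x,s^p_{\ell(x)})\text{ is a finite subset of }X_p.\]
A \emph{$p$-chain} is a sequence of nodes $x_0,\dots,x_n$, where $n\ge0$, such that $\ell(x_n)\ge\alpha_p$ and, for $j<n$,
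\[\ell(x_j)<\alpha_p\quad\text{and}\quad x_{j+1}\in\Sig(s_{x_j},s^p_{\ell(x_j)}).\]
We put $q\le p$ if
\begin{enumerate}[(S1)]
\item $\alpha_p\le\alpha_q$ and $X_p\subseteq X_q$;
\item $\Sig(s^p_\xi,s^q_\xi)$ is a finite subset of $X_q$ for each $\xi<\alpha_p$;
\item every $x\in X_q\setminus X_p$ is the first term of a $p$-chain lying entirely in $X_q\setminus X_p$.
\end{enumerate}
\end{Def}

Note that $s^q$ need not extend $s^p$.

\begin{Lem}
$\IP_{\rm sig}$ is a $\sigma$-closed preorder, and hence a scheme.
\end{Lem}

\begin{proof}
Let $q'\le q\le p$. Then (S1) for $q'\le p$ is clear, and (S2) follows from \eqref{triangle}. For (S3), only $x\in X_{q'}\setminus X_q$ needs attention. Take a $q$-chain from $x$ in $X_{q'}\setminus X_q$, and stop at its first term of level $\ge\alpha_p$. No term lies in any $\Sig(s^q_\xi,s^p_\xi)$, since these sets are contained in $X_q$. By \eqref{cancel}, we have a $p$-chain.

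Let $p_0\ge p_1\ge\cdots$. Put $\beta_0=0$, $\beta_{n+1}=\alpha_{p_n}$ and $\alpha=\sup_n\beta_n<\kappa$. We find $s$ generic on $[0,\alpha)$ such that $s_\xi\mathbin\triangle s^{p_n}_\xi$ is bounded whenever $\beta_n\le\xi<\beta_{n+1}$. By \eqref{triangle}, the triple $(\alpha,s,\bigcup_nX_{p_n})$ will then be a condition below every $p_n$.

Enumerate the dense open subsets of $\IC_{[0,\alpha)}$ in $L$ as $O_n$. Suppose we have $s\till\beta_n$, generic on $[0,\beta_n)$, and a condition $u_n\in\IC_{[\beta_n,\alpha)}$, starting with the trivial $u_0$. By genericity there are a condition $w$ contained in $s\till\beta_n$ and $u\le u_n$ with $w\cc u\in O_n$. On $[\beta_n,\beta_{n+1})$, let $s$ be the result of overwriting $s^{p_n}$ by $u$. The overwritten part belongs to $L$, so this is an image of $s^{p_n}\till[\beta_n,\beta_{n+1})$ under an automorphism in $L$, and is again generic. By Easton's Lemma $s\till\beta_{n+1}$ is generic. Continue with $u_{n+1}=u\till[\beta_{n+1},\alpha)$. The final sequence $s$ extends a member of each $O_n$.
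\end{proof}

There are two simple ways to extend a condition $p$. If $t$ is generic on $[\alpha_p,\beta)$, then
\begin{equation}\label{extend}
(\beta,s^p\cc t,X_p)\le p\qquad\text{and}\qquad(\beta,s^p\cc t,X_p\cup\{x\})\le p,
\end{equation}
where $x$ is any node with $\alpha_p\le\ell(x)<\beta$ and $s_x=t_{\ell(x)}$.

\begin{Lem}\label{nonew}
If $M$ is $\alpha_p$-low, $p\in M$ and $q\le p$, then $X_q\cap M=X_p$.
\end{Lem}

\begin{proof}
Suppose $x_0\in(X_q\setminus X_p)\cap M$, and take a $p$-chain $x_0,\dots,x_n$ in $X_q$. By \eqref{triangle}, each set $\Sig(s_{x_j},s^p_{\ell(x_j)})$ with $j<n$ is finite. So $x_j\in M$ implies $x_{j+1}\in M$. But $x_n$ has level $\ge\alpha_p$, so it cannot lie in $M$.
\end{proof}

\begin{Thm}\label{sigamalg}
If $M$ is $\alpha_p$-low and $p\in M$, then $p$ amalgamates over $M$.
\end{Thm}

\begin{proof}
Write $\alpha=\alpha_p$, and let $D_0,D_1$ be given. We may assume that they are closed downwards. By \eqref{extend}, there is $\beta>\alpha$ such that each contains a condition $q$ with $\alpha_q=\beta$. For $t$ generic on $[\alpha,\beta)$, let $C_i(t)$ be the set of codes of conditions $q\in D_i$ with $\alpha_q=\beta$ and $s^q\till[\alpha,\beta)=t$. Codes are understood to enumerate $X_q$. For each $i$ there is $t$ with $C_i(t)\ne\varnothing$. By Theorem \ref{solovay}(3), we can fix $\lambda<\kappa$ such that for each $i$ some $t$ satisfies
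\begin{quote}
$\theta_i(t)$: there is a $\Coll(\omega,\lambda)$-name in $M[t]$ all of whose $M[t]$-generic evaluations lie in $C_i(t)$.
\end{quote}
This is a statement about $t$ and parameters from $M$, and $t$ is $M$-generic by Easton's Lemma. By Theorem \ref{solovay}(2) and the forcing theorem, there is $u_i\in\IC_{[\alpha,\beta)}$ such that $\theta_i(t)$ holds for \emph{every} generic $t$ extending $u_i$.

Choose $\gamma\ge\beta$ with $\mu_\gamma>\lambda$, a sequence $t^*$ generic on $[\beta,\gamma+1)$, and a node $h$ of level $\gamma$ with $s_h=t^*_\gamma$.

\medskip\noindent\textbf{Transmitting $h$.}
We construct $t^0$ and $t^1$, generic on $[\alpha,\beta)$ and extending $u_0$ and $u_1$ respectively, such that
\begin{equation}\label{transmit}
\Sig(t^0_\xi,t^1_\xi)=\{h\}\quad\text{for all }\xi\in[\alpha,\beta).
\end{equation}
First pad $u_0$ and $u_1$ so that they have equal length in each coordinate. At stage $n$, extend the first condition into the $n$-th dense open set from $L$, and append the same blocks to the second. Repeat this with the roles reversed. Then, in each coordinate, pad both conditions with zeros to a limit length $\delta$ and append one more block of length $\omega$. This block consists of zeros in the first condition. In the second it has a single $1$, at the place $\delta+k$ where $\tau_k=h\till n$.

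Each stage uses only finitely much of $h$, so the conditions remain in $L$. The resulting sequences are generic, and in particular the lengths in coordinate $\xi$ are cofinal in $\mu_\xi$. Apart from a bounded set, $t^0_\xi\mathbin\triangle t^1_\xi$ is a cofinal sequence $\langle\eta_n\mid n<\omega\rangle$ with $\tau_{\eta_n}=h\till n$. This gives \eqref{transmit}.

\medskip\noindent\textbf{Choosing the two conditions.}
Let $g_0,g_1\subseteq\Coll(\omega,\lambda)$ be mutually generic over $M^*=M[t^0,t^1]$. By $\theta_i(t^i)$, there is $q_i\in D_i$ with a code in $M_i=M[t^i][g_i]$ such that $\alpha_{q_i}=\beta$ and $s^{q_i}\till[\alpha,\beta)=t^i$.

A real in $M_0\cap M_1$ lies in $M^*$ by mutual genericity. As $g_0$ is generic over $M^*$, it then lies in $M[t^0]$, and so in $M$ by Easton's Lemma. Moreover, both $M_0$ and $M_1$ are $\gamma$-low. With Lemma \ref{nonew} we get
\begin{equation}\label{apart}
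X_{q_0}\cap X_{q_1}=X_p\qquad\text{and}\qquad h\notin X_{q_0}\cup X_{q_1}.
\end{equation}

\medskip\noindent\textbf{The lower bound.}
Let
\[q^*=\bigl(\gamma+1,\ s^{q_0}\cc t^*,\ X_{q_0}\cup X_{q_1}\cup\{h\}\bigr).\]
For every $\xi<\beta$, the set $\Sig(s^{q_0}_\xi,s^{q_1}_\xi)$ is a finite subset of $X_{q^*}$. For $\xi<\alpha$ this follows from \eqref{triangle}, by comparison with $s^p_\xi$, and for $\xi\ge\alpha$ it is \eqref{transmit}. Using \eqref{triangle} again, $q^*$ is a condition. It satisfies (S1) and (S2) with respect to both $q_0$ and $q_1$.

We check (S3) for $q^*\le q_i$. The node $h$ is a $q_i$-chain by itself. Any other node of $X_{q^*}\setminus X_{q_i}$ lies in $X_{q_{1-i}}\setminus X_p$, and begins a $p$-chain $x_0,\dots,x_n$ in that set. By \eqref{apart} this chain avoids $X_{q_i}$. So for $j<n$ and $\xi=\ell(x_j)$, \eqref{cancel} gives
\[x_{j+1}\in\Sig(s_{x_j},s^p_\xi)\setminus\Sig(s^p_\xi,s^{q_i}_\xi)\subseteq\Sig(s_{x_j},s^{q_i}_\xi).\]
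Now let $\xi=\ell(x_n)$, so that $\alpha\le\xi<\beta$. Since $\Sig(s^{q_{1-i}}_\xi,s_{x_n})\subseteq X_{q_{1-i}}$, it follows from \eqref{transmit}, \eqref{apart} and \eqref{cancel} that
\[h\in\Sig(s^{q_i}_\xi,s^{q_{1-i}}_\xi)\setminus\Sig(s^{q_{1-i}}_\xi,s_{x_n})\subseteq\Sig(s^{q_i}_\xi,s_{x_n}).\]
Thus $x_0,\dots,x_n,h$ is a $q_i$-chain in $X_{q^*}\setminus X_{q_i}$.
\end{proof}

\begin{Thm}\label{thmA}
The model of $\IP_{\rm sig}$ satisfies $\LM+\BP+\RP$. In it, $X$ has no perfect subset, $\pi[X]=\dw$, and $\aleph_0<|X|<2^{\aleph_0}$.
\end{Thm}

\begin{proof}
Given $p_0$ and $z$, choose $\alpha\ge\alpha_{p_0}$ so large that $z$ and a code for $p_0$ lie in $L[G\till\nu]$, where $\nu=\aleph^L_{\omega\cdot\alpha+3}$. Let $M=L[G\till(\nu+1)]$, which is a $\Coll(\omega,\nu)$-extension of $L$. The poset $\IC_{[\alpha_{p_0},\alpha)}$ has at most $\nu$ dense subsets in $L$, so $M$ contains a sequence $t$ generic on $[\alpha_{p_0},\alpha)$. Let $p=(\alpha,s^{p_0}\cc t,X_{p_0})$. Then $p\in M$ and $p\le p_0$.

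Since $\aleph_\omega^M=\aleph^L_{\omega\cdot(\alpha+1)}<\mu_\alpha$, every extension of $M$ by a poset of size ${<}\aleph_\omega^M$ is $\alpha$-low. As $M\models\mathsf{GCH}$, this includes all random, Cohen and Mathias extensions. Theorems \ref{sigamalg} and \ref{criterion} now give $\LM+\BP+\RP$.

Given a perfect set $P$ and a condition $p_0$, apply this construction with $z\in P\setminus X_{p_0}$. By Lemma \ref{nonew}, $p$ forces $z\notin X$. So $X$ has no perfect subset. In \eqref{extend} the real $\pi(x)$ is arbitrary, so $\pi[X]=\dw$ by density, and $X$ is uncountable. Finally, by $\BP$, an injection of $\dw$ into $X$ would be continuous on a perfect set, whose image would be a perfect subset of $X$.
\end{proof}

The proof shows more. For every set of reals $A\in N$ there is a small model $M$ such that $A$ agrees with a single $M$-definable set on all reals in all extensions of $M$ by posets of size ${<}\aleph_\omega^M$. No special feature of random, Cohen or Mathias forcing is involved.

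\section{Some consequences}\label{secCONS}

Theorems \ref{thmDE}, \ref{thmBC} and \ref{thmA} together prove Theorem \ref{main}. The corollaries below are understood relative to an inaccessible cardinal.

\begin{Cor}\label{patterns}
Every assignment of truth values to $\LM$, $\BP$, $\PSP$ and $\RP$ is consistent with $\ZF+\DC$, except possibly the four in which $\RP$ holds along with exactly one of $\LM$ and $\BP$. In particular, all eight combinations of $\LM$, $\BP$ and $\PSP$ are consistent, and none of the four statements implies another.
\end{Cor}

\begin{proof}
Theorem \ref{main} provides nine assignments. The other three hold in the Solovay model, in the model of \cite{DT}, and in any model of $\ZFC$.
\end{proof}

In the Solovay model, regularity comes with uniformization on large sets. Theorem \ref{thmA} shows that even a very weak form of this is a separate matter.

\begin{Cor}\label{unif}
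$\ZF+\DC+\LM+\BP+\RP$ is consistent with the existence of a relation $R\subseteq\dw\times\dw$ with domain $\dw$ which cannot be uniformized on any perfect set.
\end{Cor}

\begin{proof}
In the model of Theorem \ref{thmA}, let $R=\{(\pi(x),x)\mid x\in X\}$. A uniformization on a perfect set would give an injection of $\dw$ into $X$.
\end{proof}

So these hypotheses imply neither uniformization on a set of positive measure, nor uniformization on a comeagre set, nor the principle of \emph{Ramsey uniformization} from \cite{ST}, which asks for uniformization on a set $[a]^\omega$.

Some failure of uniformization is unavoidable in (A), and the reason is the Raisonnier filter. For $X\subseteq\dw$, this filter $\mathcal F_X$ consists of those $a\subseteq\omega$ for which $X$ can be covered by countably many sets, in each of which any two distinct reals first differ at a point of $a$. It is proper when $X$ is uncountable. It is rapid exactly when $X$ is null-additive, i.e., when $X+Y$ is null for every null $Y$ \cite[Section 5]{DK}. A proper rapid filter is not measurable \cite{Talagrand}. These results remain valid in $\ZF+\DC$, because they concern only $X$ and the reals, and $L(\IR,X)$ has a generic extension satisfying $\ZFC$ with the same reals.

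\begin{Prop}[$\ZF+\DC$]
Assume $\LM$. Suppose that every relation $R\subseteq\dw\times\dw$ whose domain has positive measure can be uniformized on a set of positive measure. Then $\PSP$ holds.
\end{Prop}

\begin{proof}
Let $X\subseteq\dw$ have no perfect subset, and let $Y$ be null. Suppose $X+Y$ is not null. By our assumptions and Luzin's theorem, there are a compact set $K$ of positive measure and a continuous $f:K\to X$ with $r\in f(r)+Y$ for all $r\in K$. The compact set $f[K]\subseteq X$ is countable, so $K\subseteq f[K]+Y$ is null, a contradiction. Thus $X$ is null-additive and $\mathcal F_X$ is rapid. By $\LM$ this filter is not proper, so $X$ is countable.
\end{proof}

Raisonnier's argument therefore yields the full perfect set property in the presence of uniformization. By Theorem \ref{thmA}, this extra assumption cannot be dropped, or replaced by $\BP+\RP$.

\section{Open Questions}\label{secQUEST}

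We have shown that neither $\PSP$ nor $\RP$ follows from the other three statements. Our methods do not decide the corresponding problems for measure and category. The construction of Section \ref{secTESTS} needs arbitrarily long waiting times, which a dominating real can rule out, while that of Section \ref{secSIGNALS} treats random and Cohen reals alike.

\begin{Question}
Over $\ZF+\DC$:
\begin{enumerate}[(a)]
\item Does $\RP+\PSP+\LM$ imply $\BP$?
\item Does $\RP+\PSP+\BP$ imply $\LM$?
\end{enumerate}
\end{Question}

Our models have the same reals as the Solovay model, so none of our counterexamples is projective. In view of \cite{FS}, one can ask whether they can be made definable.

\begin{Question}
Are the following consistent with $\ZFC$?
\begin{enumerate}[(a)]
\item All projective sets are measurable, Ramsey and have the Baire property, but some projective set lacks the perfect set property.
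\item All projective sets are measurable and have the Baire and perfect set properties, but there is an infinite projective mad family.
\end{enumerate}
\end{Question}

\end{document}
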